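\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Fk}{\mathbf{F}_k}
\newcommand{\Homeo}{\textup{Homeo}^+(\mathbf{R})}
\DeclareMathOperator{\Supp}{Supp}

\title[Free limits of groups acting on the line]
{A short proof of Lodha's theorem on free limits of groups of homeomorphisms of the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{space of marked groups, free group, girth, Thompson's group}
\subjclass[2020]{Primary: 20F05; Secondary: 20F65, 37E05}

\begin{document}

\begin{abstract}
Lodha proved that every group of rank $k$ in a certain class $\mathcal{C}$ of groups of homeomorphisms of the real line has $k$-markings that converge to the standard marking of the free group.
The class contains Thompson's group $F$, for which the result is due to Brin.
We give a short proof from first principles.
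It needs no embedded copy of $F$ and no estimates, and it shows that the hypothesis on germs at infinity in the definition of $\mathcal{C}$ can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Homeo$ denote the group of increasing homeomorphisms of the real line.
This note concerns the position of its finitely generated subgroups in \emph{the space of marked groups} \cite{Grigorchuk}.
A \emph{$k$-marking} of a group $G$ is an ordered generating set of size $k$.
It determines a surjection onto $G$ from the free group $\Fk$ with its standard basis.
Up to isomorphism, the $k$-marked groups form a compact space $\mathcal{G}_k$, in which two points are close when their labelled Cayley graphs agree on a large ball.
Thus a sequence converges to $\Fk$ exactly when, for each ball in $\Fk$, all but finitely many of the corresponding surjections are injective on that ball.

In \cite{Lodha}, Lodha introduced the class $\mathcal{C}$ of finitely generated groups that can be realised as a subgroup $G<\Homeo$ with the following properties.
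\begin{enumerate}
\item Every orbit of $G$ is dense.
\item At each of $\pm\infty$, the group of germs of $G$ is conjugate to a group of affine maps.
\item For some $r_1<r_2$ and $f,g\in G$, the element $f$ fixes every point of $(-\infty,r_1)$ and no point of $(r_2,\infty)$, while $g$ fixes every point of $(r_2,\infty)$ and no point of $(-\infty,r_1)$.
\item For some compact interval, the elements of $G$ that are the identity outside it form a finitely generated group.
\end{enumerate}
As in \cite{Lodha}, the interval in $(4)$ has nonempty interior.
Among the members of $\mathcal{C}$ are Thompson's group $F$, the Higman--Thompson and Stein--Thompson groups, and the piecewise projective groups of Lodha and Moore.
The \emph{rank} of a group is the least size of a generating set.
The main theorem of \cite{Lodha} is the following statement in the case where $G$ also satisfies $(2)$ and $k$ is its rank.

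\begin{thm}\label{Main}
Let $G<\Homeo$ be a finitely generated group satisfying $(1)$, $(3)$ and $(4)$, and let $k$ be at least the rank of $G$.
Then $G$ has $k$-markings $S_n$, $n\in\mathbf{N}$, such that $(G,S_n)$ converges in $\mathcal{G}_k$ to $\Fk$ with its standard marking.
\end{thm}

For $F$ this was proved by Brin \cite{Brin} when $k=2$, and by Akhmedov, Stein and Taback \cite{AST} when $k\geq 3$.
The difficulty is to manage without a spare generator; the recent general constructions of markings without short relations in \cite{ABGM} and \cite{Mishra} use at least one.
Lodha's proof, the simplest earlier one known to us, starts from a copy of $F$ inside $G$ and the fact that $F$ satisfies no law.
It spreads an almost free tuple over many translates of a small interval, which is chosen by means of $(2)$ and a uniform continuity argument.
Two auxiliary elements with controlled dynamics then show that the perturbed generators still generate.

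Two observations allow us to omit these steps.
The first is that a perturbed marking generates $G$ as soon as finitely many words act as before on one compact interval and two sequences tending to $\pm\infty$.
No smallness is required of the perturbation.
The second is that, far to the right, this condition constrains the generators only on a discrete set.
There is therefore room to remove the short relations one at a time, directly from the marking.

The plan of perturbing a given marking comes from \cite{Brin} and \cite{Lodha}.
The induction in Lemma \ref{free} is adapted from Ab\'ert's proof that separating permutation groups satisfy no law \cite[Theorem 1]{Abert}.
Lemma \ref{commutators} is a form of the commutator calculation that ends Lodha's proof, and is in the tradition of Higman \cite{Higman} and Epstein \cite{Epstein}.
The dynamical facts in Lemma \ref{dynamics} are standard (compare \cite{LodhaCoherent}).
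What is new is the condition on perturbations just described, which lets these ideas be combined directly.
The proof, in Sections $2$ and $3$, quotes no result from these papers.
Section $4$ makes the construction explicit for $F$.

\section{Preliminaries}

Groups act on the right, and $[a,b]=a^{-1}b^{-1}ab$.
We write $\Supp(a)$ for the open set of points moved by $a$, and say that $a$ is \emph{supported in} any set containing $\Supp(a)$.
Homeomorphisms with disjoint supports commute.

Throughout Sections $2$ and $3$, the group $G$ is as in Theorem \ref{Main}.
Let $G_J$ be the subgroup of elements supported in a set $J$, so that $h^{-1}G_Jh=G_{J\cdot h}$ for $h\in G$.
Let $G_c$ be the subgroup of elements with bounded support, and put
$$N=[G_c,G_c].$$
Both $G_c$ and $N$ are normal in $G$.

\begin{lem}\label{dynamics}
The following hold.
\begin{enumerate}
\item[(a)] If $K\subset\R$ is compact and $U\subset\R$ is open and nonempty, then $K\cdot h\subset U$ for some $h\in G$.
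\item[(b)] Every nonempty open set contains the support of a nontrivial element of $N$.
\item[(c)] There are $t\in G$ and $I=[\alpha,\beta]$ such that $G_I$ is finitely generated, and $\alpha\cdot t^m\to-\infty$ and $\beta\cdot t^m\to\infty$ as $m\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $f,g$ as in $(3)$.
After inverting them if necessary, $f$ moves all points of $(r_2,\infty)$ to the right and $g$ moves all points of $(-\infty,r_1)$ to the left.
Then $t=fg$ does both.

(a) The element $t$ has a largest fixed point $z$, and its negative powers contract compact subsets of $(z,\infty)$ towards $z$.
By $(1)$ there are $a,b\in G$ with $(\min K)\cdot a>z$ and $z\cdot b\in U$.
Take $h=at^{-m}b$ with $m$ large.

(b) Let $u,v\in G$ be nontrivial, with $\Supp(u)$ bounded below.
By $(1)$, some conjugate $v'$ of $v$ moves the point $\inf\Supp(u)$.
Then $v'$ does not preserve $\Supp(u)$, so $[u,v']\neq1$.
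For $(u,v)=(f,g)$ this commutator is the identity near both ends of $\R$, so it is a nontrivial element $c\in G_c$.
For $(u,v)=(c,c)$ we obtain a nontrivial element of $N$.
By (a), it has a conjugate supported in the given open set.

(c) By (a), the interval in $(4)$ has an image $I=[\alpha,\beta]$ under $G$ with $\alpha<r_1$ and $\beta>r_2$.
The group $G_I$ is conjugate to the one in $(4)$.
The two sequences move monotonically away from $[r_1,r_2]$, and they diverge because $t$ has no fixed point outside $[r_1,r_2]$.
\end{proof}

\begin{lem}\label{commutators}
Let $\Gamma\leq G$.
Suppose that for every $a\in G_c$ and every compact interval $J$, some element of $\Gamma\cap G_c$ agrees with $a$ on $J$.
Then $N\leq\Gamma$.
\end{lem}

\begin{proof}
Let $a,b\in G_c$.
Choose $\hat a\in\Gamma\cap G_c$ agreeing with $a$ on an interval that contains the supports of $a$ and $b$.
Next choose $\hat b\in\Gamma$ agreeing with $b$ on an interval that contains the supports of $\hat a$ and $b$.
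Then $\hat aa^{-1}$ commutes with $a$ and $b$, and $\hat bb^{-1}$ commutes with $\hat a$ and $b$.
Hence $[a,b]=[\hat a,b]=[\hat a,\hat b]\in\Gamma$.
\end{proof}

\section{Constructing the markings}

Fix a surjection $\varphi\colon\Fk\to G$, and fix $t$ and $I=[\alpha,\beta]$ as in Lemma \ref{dynamics}(c).
Let $B$ be the ball of radius $n\geq1$ in $\Fk$, where $n$ is large enough that $\varphi(B)$ contains $t$ and a generating set of $G_I$.
Put
$$Y=I\cup\{\alpha\cdot t^m,\ \beta\cdot t^m\mid m\geq0\}.$$
Call a homomorphism $\psi\colon\Fk\to G$ \emph{admissible} if:
\begin{enumerate}
\item[(A1)] $\psi(w)\in\varphi(w)N$ for every $w\in\Fk$.
\item[(A2)] $\psi(w)$ and $\varphi(w)$ agree on $Y$ for every $w\in B$.
\end{enumerate}
We show that some admissible homomorphism is injective on $B$, and that all of them are surjective.

A \emph{letter} is a basis element of $\Fk$ or the inverse of one.
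Given a homomorphism $\psi\colon\Fk\to G$, a letter $s$ and $p\in G$, let $\psi_{s,p}$ be the homomorphism that sends $s$ to $p\psi(s)$ and agrees with $\psi$ on the letters other than $s^{\pm1}$.

\begin{lem}\label{unchanged}
Let $x\in\R$, and let $W\subset\Fk$ be closed under taking prefixes of reduced words.
Suppose that $p$ fixes $x\cdot\psi(u)$ whenever both $u$ and $us$ lie in $W$.
Then $x\cdot\psi_{s,p}(w)=x\cdot\psi(w)$ for all $w\in W$.
\end{lem}

\begin{proof}
If $u,us\in W$, then $\psi_{s,p}(s)$ sends $x\cdot\psi(u)$ to $x\cdot\psi(us)$, and so $\psi_{s,p}(s^{-1})$ sends $x\cdot\psi(us)$ to $x\cdot\psi(u)$.
The other letters act as before.
The statement follows by induction on the length of $w$.
\end{proof}

\begin{lem}\label{free}
Some admissible homomorphism is injective on $B$.
\end{lem}

\begin{proof}
Let $X=Y\cdot\varphi(B)$, and let $M$ be the maximum of the compact set $I\cdot\varphi(B)$.
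Then $X$ meets each bounded subset of $(M,\infty)$ in a finite set.
Since $Y$ is unbounded above, we can fix $y\in Y$ with $y\cdot\varphi(w)>M$ for all $w\in B$.

List the elements of $B$ as $w_0,w_1,\ldots$ in order of nondecreasing length.
We show by induction on $j$ that there are an admissible $\psi$ and a point $x>y$ such that
$$x\cdot\psi(w_0),\ \ldots,\ x\cdot\psi(w_j)\quad\text{are distinct.}$$
The last value of $j$ gives the lemma.
For $j=0$ take $\psi=\varphi$ and any $x>y$.

Suppose that $\psi$ and $x$ are given for $j$.
Let $W=\{w_0,\ldots,w_j\}$, and write $w_{j+1}=vs$ with $v\in W$ and $s$ a letter.
Choose an open interval $V$ with $x\in V\subset(y,\infty)$ such that the intervals $V\cdot\psi(w)$, $w\in W$, are pairwise disjoint.
The interval $V\cdot\psi(v)$ lies to the right of $y\cdot\psi(v)=y\cdot\varphi(v)>M$, so $(V\cdot\psi(v))\setminus X$ is open and nonempty.
By Lemma \ref{dynamics}(b), it contains the support of a nontrivial $p\in N$.
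Choose $x'\in V$ such that $p$ moves $x'\cdot\psi(v)$.
As $p$ is increasing, the $p$-orbit of this point is infinite.
Replacing $p$ by a power, we may therefore assume that
\begin{equation}\tag{$*$}
x'\cdot\psi(v)\,p\,\psi(s)\notin\{x'\cdot\psi(w)\mid w\in W\}.
\end{equation}

Put $\psi'=\psi_{s,p}$.
It satisfies (A1) because $p\in N$.
It satisfies (A2) by Lemma \ref{unchanged}, applied to $B$ and each point of $Y$, because $p$ fixes $Y\cdot\psi(B)=X$ pointwise.
Finally, if $u,us\in W$ then $u\neq v$, so $x'\cdot\psi(u)$ lies outside $V\cdot\psi(v)$ and is fixed by $p$.
By Lemma \ref{unchanged} again, $x'\cdot\psi'(w)=x'\cdot\psi(w)$ for all $w\in W$.
These points are distinct by the choice of $V$, and $(*)$ says that $x'\cdot\psi'(vs)$ is not among them.
Thus $\psi'$ and $x'$ complete the induction.
\end{proof}

\begin{lem}\label{onto}
Every admissible homomorphism is surjective.
\end{lem}

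\begin{proof}
Let $\psi$ be admissible, with image $\Gamma$.
If $w\in B$ and $\varphi(w)\in G_I$, then $\psi(w)$ lies in $G_c$ by (A1) and agrees with $\varphi(w)$ on $I$ by (A2).
These elements $\varphi(w)$ generate $G_I$ and preserve $I$.
Hence every element of $G_I$ agrees on $I$ with an element of $\Gamma\cap G_c$.

By (A2), some $\tau\in\Gamma$ agrees with $t$ on $Y$.
Since $Y$ contains the forward $t$-orbits of $\alpha$ and $\beta$, we have
$$I_m:=I\cdot\tau^m=[\alpha\cdot t^m,\beta\cdot t^m]\qquad\text{for all }m\geq0.$$
Conjugation by $\tau^m$ preserves $\Gamma\cap G_c$ and takes $G_I$ onto $G_{I_m}$.
So every element of $G_{I_m}$ agrees on $I_m$ with an element of $\Gamma\cap G_c$.
Every bounded set lies in some $I_m$, so Lemma \ref{commutators} gives $N\leq\Gamma$.
By (A1), $G=\Gamma N=\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
For every sufficiently large $n$, Lemmas \ref{free} and \ref{onto} give a surjection $\Fk\to G$ that is injective on the ball of radius $n$.
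The images of the standard basis under these surjections are the required $k$-markings.
\end{proof}

\section{The example of Thompson's group $F$}

We use the same model of $F$ as \cite{Lodha}.
It consists of the increasing piecewise linear homeomorphisms of $\R$ that have finitely many breakpoints, all dyadic, have powers of $2$ as slopes, and are integer translations near $\pm\infty$.
It is generated by
$$x\cdot f_1=x+1,\qquad
x\cdot f_2=
\begin{cases}
x&\text{ if }x\leq0,\\
2x&\text{ if }0\leq x\leq1,\\
x+1&\text{ if }x\geq1.
\end{cases}$$
The elements supported in a compact interval with dyadic endpoints form a copy of $F$; see \cite{CFP} for background.

\begin{thm}[Brin \cite{Brin}]
Thompson's group $F$ has a sequence of $2$-markings that converges to $\mathbf{F}_2$ with its standard marking.
\end{thm}

\begin{proof}
Section $3$ uses the hypotheses on $G$ only through parts (b) and (c) of Lemma \ref{dynamics}, and for $F$ these can be seen directly.
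Part (b) holds because every nonempty open set contains an interval with dyadic endpoints, and $F$ is nonabelian.
For (c), take $I=[0,1]$ and $t=f_2f_1^{-1}f_2$.
The subgroup supported in $I$ is $2$-generated, and $x\cdot t=x-1$ for $x\leq0$, while $x\cdot t=x+1$ for $x\geq1$.
Now apply Lemmas \ref{free} and \ref{onto} to the marking $(f_1,f_2)$, with $Y=[0,1]\cup\mathbf{Z}$.
\end{proof}

\end{document}
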